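\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newenvironment{pf}{\medskip\noindent{\it Proof. }}{\hfill\nobreak$\Box$\par\bigbreak}
\newcommand{\ps}{\par\smallskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\OO}{\mathrm{O}}

\numberwithin{equation}{section}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}

\title{Elementary statistics for cyclic neighbors}
\author{Claude}
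\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the equidistribution theorem for cyclic $d$-neighbors in Chenevier's {\it Unimodular hunting}, including its error term. Unitary representations and bounds for matrix coefficients are replaced by a sum of squares and a count of points on a finite quadric. We do not reprove the computer classification in ranks $26$ and $27$ given in that paper.
\end{abstract}

\section{Introduction}

\subsection{The classification of unimodular lattices}

Let ${\rm X}_n$ be the set of isometry classes of integral unimodular Euclidean lattices of rank $n$. The first two theorems of Chenevier's paper \cite{cheuni} are of different natures. The first one, its headline result, states that $|{\rm X}_{26}|=2566$ and $|{\rm X}_{27}|=17059$. It is proved by a computer search among the neighbors of $\Z^n$, certified by the mass formula. The search was pushed further in \cite{allche}, and a much faster inductive computation is given in \cite{chetai}. The second theorem explains why the search succeeds: every odd class occurs among the neighbors, with a frequency proportional to its mass.\ps

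{\it We have no simpler proof of the two class numbers, and nothing below replaces the computer calculation.} What we simplify is the second theorem, both as stated in the introduction of \cite{cheuni} and in the stronger form of \cite[Thm. 13.1]{cheuni}.

\subsection{The statistics of cyclic $d$-neighbors}

Let $L$ be an integral Euclidean lattice and $d\geq 1$ an integer prime to $2\det L$. A (cyclic) {\it $d$-neighbor} of $L$ is an integral lattice $N\subset L\otimes\Q$ with $\det N=\det L$ and $L/(L\cap N)\simeq\Z/d$. These lattices lie in the genus $\cG$ of $L$. Their number ${\rm c}(d)$ is the number of isotropic lines of $L/dL$ (Lemma~\ref{lem:line}). Write ${\rm n}_d(L,L')$ for the number of those isometric to $L'$. Set ${\rm mass}(L)=1/|\OO(L)|$, and let ${\rm m}(\cG)$ be the sum of the masses of the classes in $\cG$.

\begin{thmintro}\label{thm:A}
Let $\cG$ be the genus of odd unimodular lattices of rank $n$ and let $L,L'\in\cG$. When the odd integer $d$ goes to infinity, we have
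$$\frac{{\rm n}_d(L,L')}{{\rm c}(d)}\longrightarrow\frac{{\rm mass}(L')}{{\rm m}(\cG)}.$$
\end{thmintro}

This follows from part (i) of the next statement. Here $\Omega(d)$ is the number of prime factors of $d$, counted with multiplicity.

\begin{thmintro}\label{thm:B}
Let $\cG$ be a genus of integral Euclidean lattices of rank $n\geq5$ which is a single spinor genus, and let $L,L'\in\cG$.
\begin{itemize}
\item[(i)] For all $d$ prime to $2\det L$ we have
$$\left|\frac{{\rm n}_d(L,L')}{{\rm c}(d)}-\frac{{\rm mass}(L')}{{\rm m}(\cG)}\right|\ \leq\ \sqrt{\frac{|\OO(L)|}{|\OO(L')|}}\ \,\frac{(11/4)^{\Omega(d)}}{d}.$$
\item[(ii)] For each $\epsilon>0$, the left-hand side is ${\rm O}(d^{\epsilon-1})$ as $d\to\infty$.
\end{itemize}
\end{thmintro}

Part (ii) is \cite[Thm. 13.1]{cheuni}, with the same hypotheses and the same error term.

\subsection{Earlier proofs}

Neighbors were introduced by Kneser \cite{kneser}. Hsia and J\"ochner \cite{HJ} showed, under mild assumptions, that a given class contains a $p$-neighbor of $L$ for infinitely many primes $p$. Equidistribution for $d$ prime was proved in \cite{chestat} in two ways. One uses Arthur's classification and the Jacquet--Shalika estimates. The other, suggested by Page and in the spirit of \cite{cou}, uses Oh's bounds \cite{oh} for the matrix coefficients of unitary representations of $p$-adic groups. The second way is the one extended to all $d$ in \cite[\S13]{cheuni}. These proofs are adelic, and they also use strong approximation.\ps

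Of these ingredients we keep only strong approximation. It serves to show that the graph of $p$-neighbors on the classes of $\cG$ is connected and not bipartite, and it provides no estimate. The rest is linear algebra in finite dimension. No result of \cite{chestat} or \cite{cheuni} is used.

\subsection{The method}

Let $f$ be a function on the classes of $\cG$, of mean $0$ and norm $1$, which is an eigenvector with eigenvalue $\pm\lambda$ for the average over $p$-neighbors. Let $s$ be the mean of $f(L)f(N)$ over the pairs with $L/(L\cap N)\simeq(\Z/p)^2$. The graph of $p$-neighbors contains complete bipartite graphs with $p+1$ vertices on each side. Expanding a square on them gives
$$(p+1)(1-\lambda)\ \geq\ p\,(1-s).$$
The neighbors of a single lattice form a finite quadric, whose spectrum gives
$$p\,(1-s)\ \geq\ \frac{p^2+1}{p+1}\,(1-\lambda^2).$$
Dividing by $1-\lambda$, we get $\lambda\leq 2p/(p^2+1)$ (Sect.~\ref{sect:prime}). A $p^k$-neighbor is the end of a {\it straight} path of $p$-neighbors, and the same spectrum gives a two-term recursion in $k$. This proves Theorems~\ref{thm:A} and~\ref{thm:B}~(i) (Sect.~\ref{sect:powers}). Sect.~\ref{sect:sharp} is needed only for Theorem~\ref{thm:B}~(ii), to deal with high powers of small primes.\ps

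Several of the ideas are borrowed. Deducing a global spectral gap from the spectra of finite geometries is Garland's method \cite{garland}; see also \cite{zuk}, and \cite{opp2} for affine buildings. The division by $1-\lambda$ is as in Oppenheim's descent of spectral gaps \cite{opp1}. Our bipartite graphs come from the two commuting copies of ${\rm SL}_2$ which also underlie Oh's bound. Straight paths are a case of the geodesic flows of \cite{llp}; a symplectic analogue is studied in \cite{pham} by means of \cite{oh}. The lemmas of Sect.~\ref{sect:nei} are classical. What seems to be new is the combination of the two inequalities above, and the treatment of prime powers.

\section{General conventions and notations}\label{sect:not}

We fix a genus $\cG$ as in Theorem~\ref{thm:B}. We view it as a set of lattices in one rational quadratic space $V$, so that its classes are the orbits of $\Gamma=\OO(V)$. The inner product is written $x.y$. The letter $p$ denotes an odd prime not dividing the determinant of $\cG$.\ps

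(i) ({\it Localization}) We set $V_p=V\otimes\Q_p$ and $L_p=L\otimes\Z_p$, and we let $\cU$ be the set of unimodular (that is, self-dual) $\Z_p$-lattices in $V_p$. For $L\in\cG$ and $A\in\cU$, we write $L[A]$ for the lattice which has completion $A$ at $p$ and agrees with $L$ at all other primes. Any three lattices satisfy
\begin{equation}\label{eq:index}
[A:A\cap C]\ \leq\ [A:A\cap B]\,[B:B\cap C].
\end{equation}

(ii) ({\it Unimodular $\Z_p$-lattices}) We use the following standard facts \cite[\S82, \S92]{omeara}. A unimodular sublattice of an integral lattice is an orthogonal summand. A unimodular lattice is determined up to isometry by its rank and its determinant modulo squares of units; in particular $L[A]\in\cG$.

A {\it hyperbolic pair} is a pair $(e,e')$ with $e.e=e'.e'=0$ and $e.e'=1$. Let $A$ be unimodular. Any basis $e_1,\dots,e_r$ of a totally isotropic direct summand of $A$ extends to mutually orthogonal hyperbolic pairs $(e_i,e'_i)$ in $A$. By Hensel's lemma, the totally isotropic subspaces of $\overline A=A/pA$, and the isotropic lines of $A/p^kA$, lift to such summands. Here a {\it line} of $A/p^kA$ is a cyclic subgroup of order $p^k$. As $n\geq5$, the Witt index of $\overline A$ is at least $2$ for $A\in\cU$.\ps

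(iii) ({\it Strong approximation}) For all $L,L'\in\cG$, there is $g$ in the commutator subgroup of $\OO(V_p)$ with $L'\simeq L[gL_p]$.

Indeed, let $\OO'$ denote the group of rotations of spinor norm $1$. As $\cG$ is one spinor genus, we may assume $L'_q\in\OO'(V_q)L_q$ for every prime $q$. As $V_p$ is isotropic, the strong approximation theorem \cite[104:4]{omeara} gives $\gamma\in\OO'(V)$ with $\gamma L_q=L'_q$ for all $q\neq p$. Then $\gamma^{-1}L'=L[gL_p]$ with $g\in\OO'(V_p)$, and $\OO'(V_p)$ is the commutator subgroup of $\OO(V_p)$ by \cite[55:6a]{omeara}.\ps

(iv) ({\it Means}) Let $Z$ be a nonempty $\Gamma$-set with finitely many orbits and finite stabilizers $\Gamma_z$. The $\Gamma$-invariant functions $u:Z\to\CC$ form a finite-dimensional space $\cF(Z)$. The {\it mean} $\EE_Z\,u$ is the average of $u$ over the orbits, with weights proportional to $1/|\Gamma_z|$. We set $\langle u,v\rangle=\EE_Z\,u\overline v$.

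Let $\varphi:Z\to Z'$ be an equivariant map whose fibers all have the same finite cardinality. Then {\it the mean of $u$ on $Z$ is the mean on $Z'$ of its averages along the fibers}. This follows from the orbit-stabilizer formula, which gives
$$\sum_{z\in\Gamma\backslash Z}\frac{u(z)}{|\Gamma_z|}=\sum_{z'\in\Gamma\backslash Z'}\frac{1}{|\Gamma_{z'}|}\sum_{\varphi(z)=z'}u(z).$$
We set $\cF=\cF(\cG)$, and denote by $\cF_0$ its subspace of functions of mean $0$.

\section{Neighbors and Hecke operators}\label{sect:nei}

\subsection{The type of a pair of lattices}

We start with the theory of elementary divisors for quadratic lattices (see \cite{eichler}).

\begin{lemma}\label{lem:type}
Let $A,B\in\cU$. There are integers $a_1\geq\dots\geq a_r\geq1$, hyperbolic pairs $(e_i,e_i')$ and a unimodular lattice $M$ with
\begin{equation}\label{eq:type}
\begin{aligned}
A&=\langle e_1,e'_1\rangle\perp\dots\perp\langle e_r,e'_r\rangle\perp M,\\
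B&=\langle p^{a_1}e_1,p^{-a_1}e'_1\rangle\perp\dots\perp\langle p^{a_r}e_r,p^{-a_r}e'_r\rangle\perp M.
\end{aligned}
\end{equation}
\end{lemma}

\begin{pf}
Assume $A\neq B$. By self-duality we have $A.B=p^{-a}\Z_p$ with $a\geq1$, as well as $p^aB\subset A$ and $p^aA\subset B$. Choose $e\in A$ and $e'\in p^aB$ with $e.e'=1$. As $e'.e'\in p^{2a}\Z_p$, Hensel's lemma gives $t\in p^{2a}\Z_p$ such that $e'+te$ is isotropic. This vector still lies in $p^aB$, so after rescaling by a unit we may assume $e'.e'=0$. Replace then $e$ by $e-\frac12(e.e)e'$. Now $(e,e')$ is a hyperbolic pair in $A$, and $(p^ae,p^{-a}e')$ is one in $B$. We split off their plane and conclude by induction on the rank.
\end{pf}

We call $(a_1,\dots,a_r)$ the {\it type} of $(A,B)$, and allow zeros to be appended to it. It is determined by $A/(A\cap B)\simeq\prod_i\Z/p^{a_i}$, so the $p^k$-neighbors are the pairs of type $(k)$. Formula~\eqref{eq:type} and \S\ref{sect:not} (ii) have three consequences:
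\begin{itemize}
\item[--] the pairs $(A,B)$ and $(B,A)$ have the same type,
\item[--] the group $\OO(V_p)$ is transitive on the pairs of a given type,
\item[--] the graph of $p$-neighbors on $\cU$ is connected.
\end{itemize}

\begin{lemma}\label{lem:line}
Let $A\in\cU$ and $q=p^k$ with $k\geq 1$. Sending $B$ to the image of $qB$ in $A/qA$ is a bijection from the $q$-neighbors of $A$ to the isotropic lines of $A/qA$. For $q=p$, two neighbors with distinct orthogonal lines form a pair of type $(1,1)$.
\end{lemma}

\begin{pf}
An isotropic line is generated by a primitive isotropic vector $e'\in A$. By \eqref{eq:type}, the neighbors with this line are the lattices
$$\{x\in A\mid x.e'\equiv0\bmod q\}+\Z_p\,e'/q$$
for such an $e'$. If $e'+qy$ is isotropic as well, then $y.e'\equiv0\bmod q$, so it gives the same lattice. Two distinct orthogonal lines of $\overline A$ come from orthogonal hyperbolic pairs $(e_i,e'_i)$, $i=1,2$. The corresponding neighbors are $\langle pe_1,e_1'/p,e_2,e'_2\rangle\perp M$ and $\langle e_1,e'_1,pe_2,e'_2/p\rangle\perp M$, which have type $(1,1)$.
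\end{pf}

We call this line {\it the line of $B$ at $A$}. For $q=p$, note that $A\cap B$ is the set of vectors of $A$ orthogonal to it modulo $p$. Moreover, for any $x\in A\smallsetminus B$, the vector $px$ generates the line of $A$ at $B$.

\subsection{The finite quadric}

Fix $A\in\cU$. On the functions on the set of isotropic lines $\ell\subset\overline A$, consider three symmetric operators. The operator $P$ averages over all lines, $Q$ over the lines orthogonal to $\ell$ and distinct from it, and $R$ over the lines not orthogonal to $\ell$. Their spectrum is well known \cite[Ch. 2]{bvm}.

\begin{lemma}\label{lem:quadric}
On $\ker P$, the eigenvalues of $Q$ are at most $\theta:=\frac{p-1}{p(p+1)}$, and those of $R$ have absolute value at most $p^{-2}$.
\end{lemma}

\begin{pf}
Let $m$ be the Witt index of $\overline A$, and set $a=p^{m-1}$ and $b=p^{n-m-2}$. We have $ab=p^{n-3}$, and $a,b\geq p$ since $n\geq5$. For $i=0,1,2$, the orthogonal of a sum of $i$ hyperbolic planes in $\overline A$ contains
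$$c_i=\frac{(p^{1-i}a-1)(p^{1-i}b+1)}{p-1}$$
isotropic lines. Consider the graph in which distinct orthogonal lines are joined. It has degree $pc_1$. Two adjacent vertices have $p-1+p^2c_2$ common adjacent vertices, and two distinct non-adjacent ones have $c_1$. On $\ker P$, its adjacency matrix $X$ thus satisfies
$$X^2=pc_1+(p-1+p^2c_2)X-c_1(1+X)=(a-1)(b+1)+(a-b-2)X.$$
So the eigenvalues of $X$ on $\ker P$ lie in $\{a-1,-b-1\}$. Those of $Q=X/(pc_1)$ are at most $\frac{p-1}{p(b+1)}\leq\theta$. A line is non-orthogonal to $c_0-1-pc_1=pab$ lines, so $R=-(1+X)/(pab)$ on $\ker P$. Its eigenvalues lie in $\{-1/(pb),\,1/(pa)\}$.
\end{pf}

\subsection{Hecke operators}

For a type $t$, let $Z_t$ be the set of pairs $(L,N)$ in $\cG$ which agree away from $p$ and have type $t$ at $p$. For $f\in\cF$, let $(T_tf)(L)$ be the average of the $f(N)$ with $(L,N)\in Z_t$. By \S\ref{sect:not} (iv) we have
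$$\langle T_tf,g\rangle=\EE_{Z_t}\,f(N)\overline{g(L)}.$$
Hence $T_t$ is self-adjoint. It fixes the constants, so it preserves $\cF_0$.

\begin{lemma}\label{lem:config}
Let $\Sigma\subset\cU^r$ be a nonempty finite union of $\OO(V_p)$-orbits. Let $Z$ be the set of $(N_1,\dots,N_r)\in\cG^r$ which agree away from $p$ and whose completion at $p$ lies in $\Sigma$. If the members of indices $i,j$ have the same type $t$ throughout $\Sigma$, then $\EE_Z\,f(N_i)f(N_j)=\langle T_tf,f\rangle$ for all real $f\in\cF$.
\end{lemma}

\begin{pf}
The projection $Z\to Z_t$ has finite fibers. They have the same cardinality, since $\OO(V_p)$ is transitive on the pairs of type $t$. Apply \S\ref{sect:not} (iv).
\end{pf}

We set $S_j=T_{(j,j)}$. For an integer $d$ prime to twice the determinant, we write $T_d$ for the average over $d$-neighbors, and
$$\lambda(d)=\text{the norm of $T_d$ on $\cF_0$}.$$
We have $T_{p^k}=T_{(k)}$. The completions of a neighbor at the various primes are chosen independently. So for coprime $d,d'$ we have $T_{dd'}=T_dT_{d'}$, and
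\begin{equation}\label{eq:mult}
\lambda(dd')\leq\lambda(d)\lambda(d').
\end{equation}

\begin{lemma}\label{lem:gap}
We have $\lambda(p)<1$.
\end{lemma}

\begin{pf}
The eigenvalues of the average $T_p$ lie in $[-1,1]$. Assume $T_pf=\varepsilon f$ with $\varepsilon=\pm1$ and $f\in\cF$ real. The mean of $(f(N)-\varepsilon f(L))^2$ on $Z_{(1)}$ is then $0$, so $f(N)=\varepsilon f(L)$ for all $p$-neighbors $L,N$.

Consider the functions on $\cU$ which are multiplied by $\varepsilon$ along each edge. As $\cU$ is connected, they form a space of dimension at most $1$. The group $\OO(V_p)$ acts on this space, so its commutator subgroup acts trivially. This applies to $A\mapsto f(L[A])$, and \S\ref{sect:not} (iii) shows that $f$ is constant.
\end{pf}

\section{The case of a prime}\label{sect:prime}

\subsection{A complete bipartite graph of neighbors}

Only the case $k=1$ of the next proposition is used before Sect.~\ref{sect:sharp}.

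\begin{prop}\label{prop:square}
Let $k\geq1$. Set $\nu_0=1$, $\nu_k=p^k$, and $\nu_j=p^j-p^{j-1}$ for $0<j<k$. For all real $f\in\cF$ we have
$$(p^k+p^{k-1})\,|\langle T_{p^k}f,f\rangle|\ \leq\ \sum_{j=0}^k\nu_j\,\langle S_jf,f\rangle.$$
\end{prop}

\begin{pf}
Set $q=p^k$. With $x.x=2\det(x)/q$, the space ${\rm M}_2(\Q_p)$ is a sum of two hyperbolic planes. We may thus write $V_p={\rm M}_2(\Q_p)\perp(M\otimes\Q_p)$ with $M$ unimodular. Let $\xi$ be one of the $r=p^k+p^{k-1}$ lines of $(\Z/q)^2$. Define $A_\xi$ (resp. $B_\xi$) as the sum of $M$ and of the lattice of matrices in ${\rm M}_2(\Z_p)$ whose columns (resp. rows) lie in $\xi$ modulo $q$.

Left and right multiplications by ${\rm SL}_2(\Z_p)$ are isometries. They bring any pair $(A_\xi,B_{\xi'})$ to
$$\begin{pmatrix}\Z_p&\Z_p\\ q\Z_p&q\Z_p\end{pmatrix}\perp M,\qquad\begin{pmatrix}\Z_p&q\Z_p\\ \Z_p&q\Z_p\end{pmatrix}\perp M.$$
So all these lattices are unimodular, and each $A_\xi$ is a $q$-neighbor of each $B_{\xi'}$.

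Next, we have $A_\xi/(A_\xi\cap A_{\xi'})\simeq(\xi/(\xi\cap\xi'))^2$. Hence $(A_\xi,A_{\xi'})$ has type $(j,j)$ with $p^j=[\xi:\xi\cap\xi']$, and so does $(B_\xi,B_{\xi'})$. For $i<k$, the inequality $j\leq i$ means $\xi'\equiv\xi\bmod p^{k-i}$, which holds for $p^i$ lines $\xi'$. So for a given $\xi$, the value $j$ occurs $\nu_j$ times.

Apply Lemma~\ref{lem:config} to the orbit of the family $(A_\xi,B_\xi)_\xi$, and write $(L_\xi,N_\xi)_\xi$ for the elements of $Z$. For both signs we get
$$0\leq\EE_Z\Big(\sum_\xi f(L_\xi)\pm\sum_\xi f(N_\xi)\Big)^2=2r\sum_j\nu_j\langle S_jf,f\rangle\pm2r^2\langle T_qf,f\rangle.$$
\end{pf}

\subsection{The space of edges}

Set $\cE=\cF(Z_{(1)})$. We embed $\cF$ isometrically in $\cE$ by $f(L,N)=f(L)$. The formula $(Ju)(L,N)=u(N,L)$ defines an isometry $J$ of $\cE$.

For fixed $L$, the neighbors $N$ form the quadric of $L/pL$ by Lemma~\ref{lem:line}. So $P$, $Q$ and $R$ act on $\cE$ through the second variable. The operator $P$ is the orthogonal projection onto $\cF$, and we have $PR=RP=P$ and $PJf=T_pf$ for $f\in\cF$. Set $D=R-P$. Applying Lemma~\ref{lem:quadric} for each $L$, and taking the mean over $L$, gives
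\begin{equation}\label{eq:PQR}
\langle Qu,u\rangle\leq\|Pu\|^2+\theta\,(\|u\|^2-\|Pu\|^2),\qquad\|D\|\leq p^{-2},\qquad\|R\|\leq1.
\end{equation}

\begin{prop}\label{prop:prime}
We have $\lambda(p)\leq\dfrac{2p}{p^2+1}$.
\end{prop}

\begin{pf}
We may assume $\cF_0\neq0$. Set $\lambda=\lambda(p)$ and choose a real $f\in\cF_0$ with $\|f\|=1$ and $T_pf=\pm\lambda f$. Set $s=\langle S_1f,f\rangle$. Proposition~\ref{prop:square} for $k=1$ reads $(p+1)\lambda\leq1+ps$.

Now take $u=Jf$, so that $\|u\|=1$ and $\|Pu\|=\lambda$. The number $\langle Qu,u\rangle$ is the mean of $f(N)f(N')$ over the triples $(L,N,N')$ in which $N,N'$ are $p$-neighbors of $L$ with distinct orthogonal lines. It equals $s$, by Lemmas~\ref{lem:line} and~\ref{lem:config}. So \eqref{eq:PQR} gives $s\leq\lambda^2+\theta(1-\lambda^2)$. Together, the two inequalities yield
$$(p+1)(1-\lambda)\ \geq\ p(1-s)\ \geq\ p(1-\theta)(1-\lambda^2)=\frac{p^2+1}{p+1}(1-\lambda^2).$$
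By Lemma~\ref{lem:gap} we may divide by $1-\lambda$. We obtain $1+\lambda\leq(p+1)^2/(p^2+1)$.
\end{pf}

\section{Prime powers, and proof of Theorem~\ref{thm:A}}\label{sect:powers}

\subsection{Straight paths}

A path $A_0,\dots,A_k$ of $p$-neighbors is {\it straight} if, for $0<i<k$, the lines of $A_{i-1}$ and $A_{i+1}$ at $A_i$ are not orthogonal.

\begin{lemma}\label{lem:straight}
Let $A_0,\dots,A_k$ be a straight path with $k\geq1$. Then $A_k$ is a $p^k$-neighbor of $A_0$, and the line of $A_{k-1}$ at $A_k$ is the image of $p^kA_0$. All $p^k$-neighbors of $A_0$ are reached by the same number of straight paths.
\end{lemma}

\begin{pf}
Choose $x\in A_0\smallsetminus A_1$. If $p^{i-1}x\in A_{i-1}\smallsetminus A_i$, then $p^ix$ generates the line of $A_{i-1}$ at $A_i$. For $i<k$, straightness then gives $p^ix\in A_i\smallsetminus A_{i+1}$. By induction we get $p^{k-1}x\notin A_k$, and $p^kx$ generates the line of $A_{k-1}$ at $A_k$.

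The group $A_0/(A_0\cap A_k)$ has order at most $p^k$ by \eqref{eq:index}. So it is cyclic of order $p^k$, generated by $x$. This proves the first two assertions. The last one holds because $\OO(A_0)$ is transitive on the $p^k$-neighbors of $A_0$.
\end{pf}

Set $U=RJ$. Then $(Uu)(L_1,L_0)$ is the average of $u(L_2,L_1)$ over the straight paths $L_0,L_1,L_2$. As $PU=PJ$, we get for $u\in\cE$ and $k\geq1$
\begin{equation}\label{eq:paths}
(PU^ku)(L_0)=\text{average of $u(L_k,L_{k-1})$ over straight paths $L_0,\dots,L_k$}.
\end{equation}
In particular, Lemma~\ref{lem:straight} shows $PU^kf=T_{p^k}f$ for $f\in\cF$.

\begin{prop}\label{prop:powers}
For all $k\geq0$ we have $\lambda(p^k)\leq\left(\frac{11}{4p}\right)^k$.
\end{prop}

\begin{pf}
Take $f\in\cF_0$ of norm $1$. Set $x_k=U^kf$ for $k\geq0$, and $x_{-1}=0$. From $U=PJ+DJ$ we get $x_k=Px_k+DJx_{k-1}$, and then
$$x_{k+1}=PJx_k+DJx_k=T_pPx_k+PJDJx_{k-1}+DJx_k.$$
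Here $Px_k=T_{p^k}f$ lies in $\cF_0$. Proposition~\ref{prop:prime} and \eqref{eq:PQR} give
$$\|x_{k+1}\|\leq\Big(\frac2p+\frac1{p^2}\Big)\|x_k\|+\frac1{p^2}\|x_{k-1}\|.$$
As $p\geq3$, the numbers $y_k=p^k\|x_k\|$ satisfy $y_{k+1}\leq\frac73y_k+y_{k-1}$. Since $\frac73\cdot\frac{11}4+1<(\frac{11}4)^2$, induction gives $y_k\leq(11/4)^k$.
\end{pf}

\subsection{Proof of Theorems~\ref{thm:B} (i) and~\ref{thm:A}}

Set $\mu(N)={\rm mass}(N)/{\rm m}(\cG)$. Let $f\in\cF_0$ be the characteristic function of the class of $L'$, minus the constant $\mu(L')$. We have $\|f\|^2\leq\mu(L')$ and $\mu(L)\,|(T_df)(L)|^2\leq\|T_df\|^2$. Hence
\begin{equation}\label{eq:final}
\left|\frac{{\rm n}_d(L,L')}{{\rm c}(d)}-\mu(L')\right|=|(T_df)(L)|\ \leq\ \sqrt{\frac{|\OO(L)|}{|\OO(L')|}}\ \lambda(d).
\end{equation}
Proposition~\ref{prop:powers} and \eqref{eq:mult} give $\lambda(d)\leq(11/4)^{\Omega(d)}/d$. This proves Theorem~\ref{thm:B} (i).\ps

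For odd $d$ we have $\Omega(d)\leq\log_3d$. So $\lambda(d)\leq d^{-\delta}$ with $\delta=\log_3(12/11)>0$, and the error term tends to $0$. For $n\geq5$, the odd unimodular lattices of rank $n$ form a single spinor genus. Indeed, they form the genus of $\Z^n$, and products of two reflections in vectors of unit norm show that every unit of $\Z_q$ is the spinor norm of a rotation of $\Z_q^n$, for every prime $q$ (see \cite[\S102]{omeara}). For $n\leq4$ there is a single class and nothing to prove. This proves Theorem~\ref{thm:A}. $\square$

\section{Proof of Theorem~\ref{thm:B} (ii)}\label{sect:sharp}

\begin{prop}\label{prop:radius}
The number $\rho=\limsup_k\lambda(p^k)^{1/k}$ is at most $1/p$.
\end{prop}

This implies Theorem~\ref{thm:B} (ii). Indeed, if $p^\epsilon\geq11/4$ then $\lambda(p^k)\leq p^{k(\epsilon-1)}$ for all $k$, by Proposition~\ref{prop:powers}. For each of the finitely many other primes, Proposition~\ref{prop:radius} gives the same bound up to a constant. We conclude by \eqref{eq:mult} and \eqref{eq:final}.

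\subsection{Isotropic planes}

In view of Proposition~\ref{prop:square}, we have to control the operators $S_j$. Let $\cP$ be the space of $\Gamma$-invariant functions on the pairs $(L,\Pi)$, where $L\in\cG$ and $\Pi\subset L/pL$ is a totally isotropic plane. It is finite-dimensional and contains $\cF$. We write again $P:\cP\to\cF$ for the average over $\Pi$. For $v\in\cP$ we define $\pi v\in\cE$: its value at $(L,N)$ is the average of $v(L,\Pi)$ over the planes $\Pi$ containing the line of $N$ at $L$.

The next lemma makes the classical Hecke operators of ${\rm GL}_2$ act on $\cP$.

\begin{lemma}\label{lem:planes}
There are commuting endomorphisms $Y$ and $H_0=1,H_1,H_2,\dots$ of $\cP$ such that:
\begin{itemize}
\item[(a)] $(p+1)H_kH_1=pH_{k+1}+YH_{k-1}$ for $k\geq1$,
\item[(b)] $PY^jH_kf=T_{(j+k,j)}f$ for $f\in\cF$ and $j,k\geq0$,
\item[(c)] $PH_kv=PU^k\pi v$ for $v\in\cP$ and $k\geq0$.
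\end{itemize}
\end{lemma}

\begin{pf}
Let $W\subset V_p$ be a totally isotropic plane. For $A\in\cU$, set $W_A=W\cap A$, and let $\overline W_A\subset\overline A$ be its reduction, a totally isotropic plane. Write $A\to B$ if $A=W_A+(A\cap B)$. In this case $W_B$ pairs integrally with $A$, so $W_B\subset W_A$. Thus $A\to B$ holds if and only if $W_B\subset W_A$ and the injection $W_A/W_B\to A/(A\cap B)$ is bijective. By \eqref{eq:index}, the relation $\to$ is transitive.\ps

{\it A normal form.} Assume $A\to B$. Choose a basis $e_1,e_2$ of $W_A$ with $W_B=\langle p^{a_1}e_1,p^{a_2}e_2\rangle$ and $a_1\geq a_2\geq0$. Extend this basis of $W_B$ to orthogonal hyperbolic pairs $(p^{a_i}e_i,p^{-a_i}e'_i)$ in $B$, with orthogonal complement $M$ in $B$. The $e'_i$ and $M$ pair integrally with $W_A$ and with $B$, so they lie in $A$. The unimodular lattice $\langle e_1,e'_1\rangle\perp\langle e_2,e_2'\rangle\perp M$ is therefore equal to $A$. So \eqref{eq:type} holds with $W_A=\langle e_1,e_2\rangle$. Conversely, any such decomposition of $A$ defines a $B$ with $A\to B$.

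It follows that the stabilizer $K$ of $W$ in $\OO(A)$ is transitive on the lattices $B$ of a given type $(a_1,a_2)$ with $A\to B$. If $B$ is uniform among them, then $W_B$ is uniform among the sublattices of $W_A$ with quotient $\Z/p^{a_1}\times\Z/p^{a_2}$.\ps

{\it The operators.} Given $(L,\Pi)$, set $A=L_p$ and choose $W$ with $\overline W_A=\Pi$. Define $(H_{a_1,a_2}v)(L,\Pi)$ as the average of $v(L[B],\overline W_B)$ over the $B$ of type $(a_1,a_2)$ with $A\to B$. This does not depend on $W$. Indeed, the condition $A\to B$ depends only on $\Pi$ by Nakayama's lemma. The normal form shows that $\overline W_B$ is the image of $(W_A+pA)\cap B$ in $\overline B$, and $W_A+pA$ depends only on $\Pi$.

We may compute a product of two such operators with the same $W$ in both steps. The final lattice $C$ satisfies $A\to C$ and has a $K$-invariant law. So it is uniform once its type is given, and this type is read from $W_A/W_C$. Hence the $H_{a_1,a_2}$ multiply as the averages over sublattices of $\Z_p^2$ do.

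Set $Y=H_{1,1}$ and $H_k=H_{k,0}$. As $Y$ replaces $W_A$ by $pW_A$, we have $H_{j+k,j}=Y^jH_k=H_kY^j$. For $k\geq1$, the lattice $\langle p^ke_1,e_2\rangle$ has $p+1$ sublattices of index $p$. Of these, $p$ have a cyclic quotient in $W_A$, and the last is $\langle p^ke_1,pe_2\rangle$. This is (a). It shows that each $H_k$ is a polynomial in $H_1$ and $Y$, so all the operators commute.\ps

{\it Averaging over $\Pi$.} If $\Pi$ is uniform, the law of $(B,\overline W_B)$ is $\OO(A)$-invariant. So $B$ is uniform among all the lattices of its type, which is (b).

Assume now that the type is $(k)$ with $k\geq1$. The plane $\overline W_B$ contains the image $\ell$ of $p^kA$ in $\overline B$. Write $(A,B)$ as in \eqref{eq:type} with $r=1$. The totally isotropic planes of $\overline B$ containing $\ell$ correspond to the isotropic lines of $\overline M$. The group $\OO(M)$ fixes $A$ and $B$, and is transitive on these lines by \S\ref{sect:not} (ii). So, given $B$, the plane $\overline W_B$ is uniform among those containing $\ell$. Lemma~\ref{lem:straight} and \eqref{eq:paths} now give (c). For $k=0$, both sides of (c) are the average of $v$ over the pairs $\ell\subset\Pi$.
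\end{pf}

\subsection{Proof of Proposition~\ref{prop:radius}}

We have $\rho<1$ by Proposition~\ref{prop:powers}. Assume $\rho>1/p$. We will show $\rho\leq\rho^2$, a contradiction.\ps

{\it A large eigenvalue of $Y$.} With norms taken on $\cF_0$, Proposition~\ref{prop:square} gives $\lambda(p^k)\leq\sum_{j\leq k}p^{j-k}\|S_j\|$. As $\rho>1/p$, this forces $\limsup_j\|S_j\|^{1/j}\geq\rho$.

Let $\cA$ be the algebra generated by $H_1$ and $Y$; it is spanned by the $Y^jH_k$. Set $\cP_0=\cA\cF_0$ and $\cN=\{v\in\cP_0\mid P\cA v=0\}$. By (b), the map $P$ sends $\cP_0/\cN$ to $\cF_0$, and $S_jf=PY^jf$ for $f\in\cF_0$. So $Y$ has an eigenvalue $\zeta$ on $\cP_0/\cN$ with $|\zeta|\geq\rho$.

Choose $v\in\cP_0$ whose class is a common eigenvector of $\cA$ in this eigenspace, and let $h_k$ be the eigenvalue of $H_k$. As $v\notin\cN$, the element $g=Pv$ of $\cF_0$ is nonzero. Set $x_k=U^k\pi v$. By (c) and (a) we have
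\begin{equation}\label{eq:rec}
Px_k=h_kg,\qquad h_0=1,\qquad p\,h_{k+2}=(p+1)h_1h_{k+1}-\zeta h_k\qquad(k\geq0).
\end{equation}

{\it An area estimate.} The map $PJ=PU$ sends $x_k$ and $x_{k+1}$ into the line $\CC g$. If these two vectors are independent, their span therefore contains a unit vector $x$ with $PJx=0$. It satisfies $\|Ux\|=\|DJx\|\leq p^{-2}$. Completing $x$ to an orthonormal basis of the span, and using $\|U\|\leq1$, we get
$$\|x_{k+1}\wedge x_{k+2}\|\ \leq\ p^{-2}\,\|x_k\wedge x_{k+1}\|.$$
This also holds if the vectors are dependent. (It is the argument of Weyl's inequality between eigenvalues and singular values.)

Set $\psi(x)=\langle x,g\rangle/\|g\|^2$, so that $\psi(x_k)=h_k$. The number $\Delta_k=h_kh_{k+2}-h_{k+1}^2$ is the value at $(x_k,x_{k+1})$ of the alternating form $\psi(x)\psi(Uy)-\psi(Ux)\psi(y)$. Hence $\Delta_k={\rm O}(p^{-2k})$. On the other hand, \eqref{eq:rec} gives
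$$\Delta_k=(\zeta/p)^k\Delta_0\qquad\text{and}\qquad\Delta_0=(h_1^2-\zeta)/p.$$
Since $|\zeta|>1/p$, we must have $\zeta=h_1^2$. Then \eqref{eq:rec} shows $h_k=h_1^k$ for all $k$.\ps

{\it Conclusion.} Let $\beta_k$ be the norm of $PU^k$ on the functions of mean $0$ in $\cE$, a space stable under $P$, $J$ and $D$. From $PU^{k+1}=T_{p^k}PJ+PU^kDJ$ we get
$$\beta_{k+1}\leq\lambda(p^k)+p^{-2}\beta_k,$$
and so $\limsup_k\beta_k^{1/k}\leq\max(\rho,p^{-2})=\rho$. The function $x_0$ has mean $0$, because $Px_0=g$, and it satisfies $PU^kx_0=h_1^kg$. Thus $|h_1|\leq\rho$, and finally $\rho\leq|\zeta|=|h_1|^2\leq\rho^2$. $\square$

\begin{remark}
{\rm From Oh's theorem, \cite[\S13]{cheuni} derives $\lambda(p^k)\leq(k+1)^2p^{-k}$. Proposition~\ref{prop:prime} is better by a factor $2$ for $k=1$. For large $k$, Proposition~\ref{prop:radius} gives the same exponential rate, but not the explicit factor $(k+1)^2$.}
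\end{remark}

\end{document}
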